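\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cc}{\mathrm{c.c.}}

\begin{document}
\title{Black holes with independent spin and dilation charges:\\ generic couplings, acceleration and NUT parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The black hole with independent spin and dilation charges found by Bahamonde and Gigante Valcarcel in Metric-Affine gravity requires two relations among the three kinetic coefficients of torsion. We show that neither relation is needed when torsion is massless. For generic values of the three coefficients we obtain, in closed form, Reissner-Nordstr\"om and accelerating black holes with any cosmological constant, in which both charges contribute to the metric. We also prove the existence of solutions with an arbitrary NUT parameter. No decoupling limit or expansion is used, so the accelerating and NUT solutions are new for the original coefficients as well. When the axial mode is massive, a single relation suffices for the static black hole.
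\end{abstract}

\maketitle

\section{Introduction}

Metric-Affine Gauge theory of gravity (MAG) extends General Relativity (GR) by treating the affine connection as an independent field, whose torsion and nonmetricity couple to the spin, dilation and shear currents of matter~\cite{HMMN}. Its black holes can therefore carry charges that have no counterpart in GR. In the solutions based on the triplet ansatz these charges are all proportional to one another~\cite{Triplet,HM}. Building on the torsion black holes of Cembranos and Gigante Valcarcel~\cite{CV1,CV2}, Bahamonde and Gigante Valcarcel~\cite{BV} obtained a static and spherically symmetric solution in which the spin charge $\kappa_s$ and the dilation charge $\kappa_d$ are independent. Its metric is of Reissner-Nordstr\"om type, with $d_1\kappa_s^2-4e_1\kappa_d^2$ in place of the squared electric charge.

That result has two limitations. First, the three coefficients that govern the dynamics of torsion must lie on the line
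\begin{equation}\label{tuning}
c_2=2c_1=-d_1/2\,.
\end{equation}
Later work enlarged the action, with parity-odd terms~\cite{Obukhov20}, terms for a shear charge~\cite{Shear} or cubic invariants~\cite{Cubic1,Cubic2,Holst}. To our knowledge, the tuning has not been removed within the original action. Second, the extensions beyond spherical symmetry are approximate. The Kerr-Newman and Pleba\'nski-Demia\'nski configurations of Refs.~\cite{KN,PD} hold in a decoupling limit, which neglects the coupling of $\kappa_s$ to the parameters that break spherical symmetry. The solution of Ref.~\cite{SOI} is of first order in the rotation, and belongs to a cubic model in which $\kappa_s$ does not affect the metric.

In this work we construct exact solutions of the action of Ref.~\cite{BV} for all $c_1,c_2,d_1$ such that
\begin{equation}\label{generic}
4c_1+c_2+2d_1\neq0\,,\qquad 4c_1+3c_2+2d_1\neq0\,.
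\end{equation}
The first inequality is already assumed in Ref.~\cite{BV}. For massless torsion, which is the case studied in Refs.~\cite{CV1,KN,PD}, the Reissner-Nordstr\"om metric and the charged C-metric are vacuum solutions, with the squared charge replaced by
\begin{equation}\label{main}
\cQ=d_*\kappa_s^2-4e_1\kappa_d^2\,,\qquad
d_*=-\,\frac{(4c_1+c_2)(2c_1+c_2)+4c_1d_1}{4c_1+3c_2+2d_1}\,.
\end{equation}
On the line (\ref{tuning}) one has $d_*=d_1$. The main step is to choose a Lorentz connection that preserves a null direction, and to require its gauge field momentum to preserve the same direction. This replaces the regularity and weak-field constraints of Refs.~\cite{CV1,CV2,BV}.

The paper is organised as follows. Sec.~\ref{sec:geometry} describes Weyl-Cartan geometry in a null coframe, and Sec.~\ref{sec:action} writes the action and the field equations in these variables. In Sec.~\ref{sec:solutions} we derive the static and accelerating black holes, include the mass term of torsion and the NUT parameter, and show why the method cannot produce a Kerr-Newman black hole. Sec.~\ref{sec:conclusions} contains the conclusions.

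We use $c=G=1$ and the signature $(+,-,-,-)$. A tilde refers to the full affine connection, $R$ and $G_{\mu\nu}$ refer to the Levi-Civita connection, and a bar denotes complex conjugation. Latin indices $a,b$ are anholonomic and Greek indices are holonomic.

\section{Weyl-Cartan geometry in a null coframe}\label{sec:geometry}

The torsion and nonmetricity tensors are $T^\lambda{}_{\mu\nu}=2\tilde\Gamma^\lambda{}_{[\mu\nu]}$ and $Q_{\lambda\mu\nu}=\tilde\nabla_\lambda g_{\mu\nu}$, where the last index of $\tilde\Gamma$ is the derivative index. We split the curvature into
\begin{equation}
\cR_{\lambda\rho\mu\nu}=\tilde R_{[\lambda\rho]\mu\nu}\,,\qquad V_{\lambda\rho\mu\nu}=\tilde R_{(\lambda\rho)\mu\nu}\,.
\end{equation}
In Weyl-Cartan geometry $Q_{\lambda\mu\nu}=W_\lambda g_{\mu\nu}$. In an orthonormal coframe $e^a$ the connection is then $\omega^a{}_b-\frac12\delta^a_bW$, where $\omega$ is a Lorentz connection. The tensor $\cR$ is the curvature of $\omega$, and $V_{\lambda\rho\mu\nu}=-\frac12g_{\lambda\rho}(dW)_{\mu\nu}$. As in Ref.~\cite{KN}, we take $e^a$, $\omega$ and $W$ as the variables.

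We describe $\omega$ with the standard complex bivector formalism~\cite{Exact}. Let $(\ell,n,m,\bar m)$ be a null coframe, with $g_{\mu\nu}=2\ell_{(\mu}n_{\nu)}-2m_{(\mu}\bar m_{\nu)}$. For $p$-forms, $\langle\alpha,\beta\rangle$ is the full contraction divided by $p!$, and $\alpha\wedge*\beta=\langle\alpha,\beta\rangle\, i\,\ell\wedge n\wedge m\wedge\bar m$. The two-forms
\begin{equation}
Z_A=\ell\wedge n-m\wedge\bar m\,,\qquad Z_B=n\wedge\bar m\,,\qquad Z_C=m\wedge\ell
\end{equation}
satisfy $*Z_I=iZ_I$ and $\langle Z_I,\bar Z_J\rangle=0$, where $I,J\in\{A,B,C\}$. The nonzero entries of $\eta_{IJ}=\langle Z_I,Z_J\rangle$ are $\eta_{AA}=-2$ and $\eta_{BC}=\eta_{CB}=1$.

Write $\omega_{ab}=Z_{Iab}\,\omega^I+\cc$, with three complex one-forms $\omega^I=(A,B,C)$. Equivalently,
\begin{equation}\label{frame}
\nabla^\omega\ell=(A+\bar A)\ell-\bar Bm-B\bar m\,,\quad
\nabla^\omega n=-(A+\bar A)n+Cm+\bar C\bar m\,,\quad
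\nabla^\omega m=(A-\bar A)m+\bar C\ell-Bn\,.
\end{equation}
Thus $C=0$ means that the direction of $n$ is preserved by parallel transport. The curvature is $\cR=Z_I\otimes F^I+\cc$, with
\begin{equation}\label{F}
F^A=dA+B\wedge C\,,\qquad F^B=dB-2A\wedge B\,,\qquad F^C=dC+2A\wedge C\,,
\end{equation}
and the exterior covariant derivative of a triplet of two-forms $H^I$ is
\begin{align}
DH^A&=dH^A+B\wedge H^C-C\wedge H^B\,,\nonumber\\
DH^B&=dH^B-2A\wedge H^B+2B\wedge H^A\,,\label{D}\\
DH^C&=dH^C+2A\wedge H^C-2C\wedge H^A\,.\nonumber
\end{align}

The 36 components of $\cR$ form two complex matrices,
\begin{equation}
F^I=-\Xi^{IJ}Z_J-\Phi^{IJ}\bar Z_J\,.
\end{equation}
The exchange of the two pairs of indices of $\cR$ sends $(\Xi,\Phi)$ to $(\Xi^T,\Phi^\dagger)$. Three irreducible parts of $\cR$ vanish in Riemannian geometry. In the numbering of Refs.~\cite{HMMN,Obukhov20}, ${}^{(2)}\cR$ is given by the anti-Hermitian part of $\Phi$, the totally antisymmetric part ${}^{(3)}\cR$ by the imaginary part of $\operatorname{tr}\Xi=\eta_{IJ}\Xi^{IJ}$, and the antisymmetric Ricci part ${}^{(5)}\cR$ by $\Xi^{[IJ]}$.

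Finally, the axial mode of torsion is independent of $W$ and is described by
\begin{equation}\label{axial}
\cT=e_a\wedge De^a=e_a\wedge de^a-2\left(\omega^I\wedge Z_I+\cc\right),\qquad
\langle\cT,\cT\rangle=\tfrac32\,T_{[\lambda\mu\nu]}T^{[\lambda\mu\nu]}\,.
\end{equation}

\section{Gravitational action and field equations}\label{sec:action}

With a cosmological constant, the vacuum Lagrangian of Ref.~\cite{BV} is\footnote{Ref.~\cite{BV} starts from $-\tilde R$ plus terms quadratic in torsion and nonmetricity. That combination equals $-R+\frac34sT_{[\lambda\mu\nu]}T^{[\lambda\mu\nu]}$ up to a divergence and terms quadratic in the traceless nonmetricity. These do not contribute to the field equations on a Weyl-Cartan space-time. Our $\Lambda$ is positive for de Sitter space.}
\begin{align}
16\pi\mathcal L={}&-R-2\Lambda+\tfrac34\,s\,T_{[\lambda\mu\nu]}T^{[\lambda\mu\nu]}
+e_1\tilde R^\lambda{}_{\lambda\mu\nu}\tilde R^\rho{}_\rho{}^{\mu\nu}
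+d_1\bigl(\tilde R_{[\mu\nu]}\tilde R^{[\mu\nu]}+\hat R_{[\mu\nu]}\hat R^{[\mu\nu]}\bigr)\nonumber\\
&+c_1\tilde R_{\lambda\rho\mu\nu}\bigl(\tilde R^{[\lambda\rho]\mu\nu}-\tilde R^{[\mu\nu]\lambda\rho}\bigr)
+c_2\tilde R_{\lambda\rho\mu\nu}\bigl(\tilde R^{\lambda\mu\rho\nu}-\tfrac12\tilde R^{\mu\nu\lambda\rho}\bigr)\nonumber\\
&+\tfrac12\tilde R_{\lambda\rho\mu\nu}\bigl[(4e_2-3c_2)\tilde R^{(\lambda\mu)\rho\nu}+(4e_2+c_2)\tilde R^{\mu(\lambda\rho)\nu}\bigr]\,.\label{L}
\end{align}
Here $\tilde R_{\mu\nu}=\tilde R^\lambda{}_{\mu\lambda\nu}=\cR_{\mu\nu}+V_{\mu\nu}$ and $\hat R_{\mu\nu}=\tilde R_\mu{}^\lambda{}_{\nu\lambda}=\cR_{\mu\nu}-V_{\mu\nu}$. The constant $s$, written $1-2a_2$ in Ref.~\cite{BV}, gives a mass to the axial mode.

All products of $\cR$ with $V$ cancel. Indeed, the $c_2$ term in the second line contributes $2c_2\cR_{\lambda\rho\mu\nu}V^{\lambda\mu\rho\nu}$, and the third line contributes the opposite. The terms quadratic in $V$ are
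\begin{equation}
e_1V^\lambda{}_{\lambda\mu\nu}V^\rho{}_\rho{}^{\mu\nu}+4e_2V_{\lambda\rho\mu\nu}V^{\lambda\mu\rho\nu}+2d_1V_{[\mu\nu]}V^{[\mu\nu]}\,.
\end{equation}
Put $V_{\lambda\rho\mu\nu}=g_{\lambda\rho}j_{\mu\nu}+v_{\lambda\rho\mu\nu}$ with $v^\lambda{}_{\lambda\mu\nu}=0$. The last two invariants both equal $j_{\mu\nu}j^{\mu\nu}+2j^{\mu\nu}v^\lambda{}_{\mu\lambda\nu}+O(v^2)$. We keep from Ref.~\cite{BV} the value
\begin{equation}\label{e2}
e_2=-d_1/2\,,
\end{equation}
for which they cancel up to $O(v^2)$. The shear part of the connection equation is then satisfied identically in Weyl-Cartan geometry. The Weyl vector enters only through $4e_1(dW)_{\mu\nu}(dW)^{\mu\nu}$, and its equation holds if $d{*dW}=0$. The choice (\ref{e2}) does not restrict $c_1,c_2,d_1$, and it is unnecessary if $dW=0$.

For the terms quadratic in $\cR$, consider the invariants $\cR_{\lambda\rho\mu\nu}\cR^{\mu\nu\lambda\rho}$ and $\cR_{\lambda\rho\mu\nu}\cR^{\lambda\mu\rho\nu}$. They equal $\cR_{\lambda\rho\mu\nu}\cR^{\lambda\rho\mu\nu}$ times $(1,\frac12)$ on tensors with the Riemannian symmetries, times $(1,-1)$ on ${}^{(3)}\cR$, and times $(-1,0)$ on ${}^{(2)}\cR$ and ${}^{(5)}\cR$. There are no cross terms, and the square of ${}^{(5)}\cR$ is $2\cR_{[\mu\nu]}\cR^{[\mu\nu]}$. Hence these terms add up to $P^{\lambda\rho\mu\nu}\cR_{\lambda\rho\mu\nu}$, where
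\begin{equation}\label{k}
P=k_2\,{}^{(2)}\cR+k_3\,{}^{(3)}\cR+k_5\,{}^{(5)}\cR\,,\qquad
k_2=2c_1+\frac{c_2}{2}\,,\quad k_3=-\frac{3c_2}{2}\,,\quad k_5=k_2+d_1\,.
\end{equation}
The conditions (\ref{generic}) read $k_5\neq0$ and $3k_5\neq2k_3$, and we assume them from now on. They allow us to define
\begin{equation}\label{bg}
\beta=\frac{k_3}{3k_5-2k_3}\,,\qquad k_0=\beta k_5\,,\qquad \gamma=\frac12+\frac{k_2-k_0}{4k_5}\,.
\end{equation}
The constant in Eq.~(\ref{main}) is $d_*=-(k_0+k_2)$. The line (\ref{tuning}) is equivalent to $\beta=-1$ and $\gamma=0$, and on it $(k_0,k_2,k_3,k_5)=\frac{d_1}{4}(-1,-3,3,1)$.

Write $P=Z_I\otimes P^I+\cc$ and define the gauge field momentum
\begin{equation}\label{H}
H^I=-*P^I=\left(ik_5\,\Xi^{[IJ]}-\chi\,\eta^{IJ}\right)Z_J+\frac{k_2}{2i}\left(\Phi-\Phi^\dagger\right)^{IJ}\bar Z_J\,,\qquad
\chi=\frac{k_3}{3}\im\operatorname{tr}\Xi\,.
\end{equation}
A variation of $\omega$ changes the four-form $*16\pi\mathcal L$ by $-8\eta_{IJ}D\delta\omega^I\wedge H^J-2s\,\delta\omega^I\wedge Z_I\wedge*\cT+\cc$ The connection equation is therefore
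\begin{equation}\label{conn}
4\eta_{IJ}DH^J=-s\,Z_I\wedge*\cT\,.
\end{equation}

By local Lorentz invariance, the antisymmetric part of the coframe equation follows from Eq.~(\ref{conn}). At fixed $\omega$, the curvature-squared terms depend on the coframe only through the volume element and the two-form indices, just as the Maxwell Lagrangian does. The symmetric part is thus
\begin{equation}\label{Einstein}
G_{\mu\nu}-\Lambda g_{\mu\nu}=-8\re\left[\eta_{IJ}\tau_{\mu\nu}(F^I,P^J)\right]-8e_1\tau_{\mu\nu}(dW,dW)+s\,\Theta_{\mu\nu}\,,
\end{equation}
where $\tau_{\mu\nu}(F,P)=-F_{(\mu|\rho|}P_{\nu)}{}^\rho+\frac14g_{\mu\nu}F_{\rho\sigma}P^{\rho\sigma}$. This bilinear form vanishes when its arguments are both self-dual or both anti-self-dual. The tensor $\Theta_{\mu\nu}$ comes from the mass term and is evaluated in Sec.~\ref{sec:massive}.

We also use the well-known behaviour of these terms under $e^a\to\Omega e^a$ at fixed $\omega$ and $W$~\cite{Obukhov82,HMMN}. The two-forms $F^I$, $P^I$ and $H^I$ do not change, the right-hand side of Eq.~(\ref{conn}) is multiplied by $\Omega^2$, and $\tau_{\mu\nu}$ is multiplied by $\Omega^{-2}$. In particular, the connection equation is conformally invariant for $s=0$.

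\section{Black holes with spin and dilation charges}\label{sec:solutions}

\subsection{Consistency constraint and reduced field equations}\label{sec:reduction}

Consider line elements of the form
\begin{equation}\label{metric}
ds^2=\Omega^2\left[U(x)\,\ell^2+2\,\ell\,dx-d\sigma^2\right],\qquad d\sigma^2=2m\bar m\,,\qquad d\ell=2iN\,m\wedge\bar m\,.
\end{equation}
Here $d\sigma^2$ is any two-dimensional metric, $N$ is a constant, and $\ell$ is $dv$ plus a one-form on the surface. We have $dm=i\varpi\wedge m$ and $d\varpi=iK\,m\wedge\bar m$, with $\varpi$ real and $K$ the Gaussian curvature. We set $n=dx+\frac12U\ell$. In Secs.~\ref{sec:reduction}--\ref{sec:NUT} all components refer to the coframe $(\ell,n,m,\bar m)$ of the metric in square brackets, so the physical coframe is $\Omega(\ell,n,m,\bar m)$. The stress tensor of a Coulomb field is proportional to
\begin{equation}
E_{\mu\nu}=\tfrac12\,\Omega^{-2}\,\tau_{\mu\nu}(Z_A,\bar Z_A)=\Omega^{-2}\left(\ell_{(\mu}n_{\nu)}+m_{(\mu}\bar m_{\nu)}\right).
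\end{equation}

The self-dual form $e^{2iNx}Z_A$ is closed. Hence $d{*dW}=0$ is solved by
\begin{equation}\label{W}
W=-\kappa_d\,\frac{\sin 2Nx}{2N}\,\ell\,,\qquad dW=\kappa_d\re\left(e^{2iNx}Z_A\right),
\end{equation}
which means $W=-\kappa_dx\,\ell$ for $N=0$. Its contribution to Eq.~(\ref{Einstein}) is $-8e_1\kappa_d^2E_{\mu\nu}$.

For the Lorentz connection we take
\begin{equation}\label{ansatz}
A=a\,\ell+b\,dx+\tfrac i2\varpi\,,\qquad B=z\,m\,,\qquad C=y\,\bar m\,,
\end{equation}
where $a,b,z,y$ are complex functions of $x$. This connection does not depend on the choice of phase of $m$. Eq.~(\ref{F}) gives
\begin{equation}\label{Fcomp}
F^A=-\Xi_AZ_A-\Phi_A\bar Z_A\,,\qquad F^B=-\Xi_BZ_C-\Phi_B\bar Z_B\,,\qquad F^C=-\Xi_CZ_B-\Phi_C\bar Z_C\,,
\end{equation}
where, with a prime denoting $d/dx$,
\begin{align}
\Xi_A+\Phi_A&=a'\,,&\Xi_A-\Phi_A&=2iNa-\tfrac12K+zy\,,\nonumber\\
\Phi_B&=2bz-z'\,,&\Xi_B&=-2az+\tfrac12U\Phi_B\,,\label{comp}\\
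\Xi_C&=-y'-2by\,,&\Phi_C&=2ay+\tfrac12U\Xi_C\,.\nonumber
\end{align}
Let $\psi=\im\Xi_A$ and $\phi=\im\Phi_A$. Since $\operatorname{tr}\Xi=\Xi_B+\Xi_C-2\Xi_A$, Eq.~(\ref{H}) becomes
\begin{gather}
H^A=X\,\ell\wedge n+Y\,m\wedge\bar m\,,\quad
H^B=(p_B\,\ell+k_2\im\Phi_B\,n)\wedge m\,,\quad
H^C=-(p_C\,n+k_2\im\Phi_C\,\ell)\wedge\bar m\,,\label{Hcomp}\\
X=k_2\phi+\tfrac12\chi\,,\qquad Y=k_2\phi-\tfrac12\chi\,,\qquad p_{B,C}=\chi\mp\tfrac i2k_5(\Xi_B-\Xi_C)\,.\nonumber
\end{gather}
The Gaussian curvature does not appear in $H^I$. This is why spherical symmetry will not be needed.

Our consistency constraint is $p_C=0$. In all cases below $\Xi_C$ is real. The constraint then gives $\Xi_B-\Xi_C=2i\chi/k_5$, while the definition of $\chi$ gives $3\chi=k_3(2\chi/k_5-2\psi)$, so that $\chi=-2k_0\psi$. The constraint is therefore equivalent to
\begin{equation}\label{R1}
\Xi_B-\Xi_C=-4i\beta\psi\,,
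\end{equation}
and it implies
\begin{equation}\label{XY}
p_B=-4k_0\psi\,,\qquad X=k_2\phi-k_0\psi\,,\qquad Y=k_2\phi+k_0\psi\,,\qquad P^A=-i\left(k_0\psi Z_A+k_2\phi\bar Z_A\right).
\end{equation}

Now let $s=0$ and $y=0$. Then $C=F^C=H^C=0$, and $DH^C=0$ holds identically. By Eqs.~(\ref{D}) and (\ref{Hcomp}), $DH^A$ is a multiple of $dx\wedge m\wedge\bar m$ and $DH^B$ is a multiple of $dx\wedge\ell\wedge m$. They vanish if and only if
\begin{align}
Y'+2iNX&=0\,,\label{R2}\\
q'-2bq+2k_2\,a\im\Phi_B-2zX&=0\,,\qquad q:=p_B+\tfrac12k_2U\im\Phi_B\,.\label{R3}
\end{align}
Only $I=J=A$ contributes to the first term of Eq.~(\ref{Einstein}). It gives $32\re(ik_2\phi\,\Xi_A+ik_0\psi\,\Phi_A)E_{\mu\nu}$, and therefore
\begin{equation}\label{R4}
G_{\mu\nu}-\Lambda g_{\mu\nu}=2\cQ\,E_{\mu\nu}\,,\qquad \cQ=16\,d_*\phi\psi-4e_1\kappa_d^2\,.
\end{equation}
For constant $\cQ$ this is the Einstein equation for a Coulomb field of squared charge $\cQ$. Thus, for $s=y=0$, any solution of Eqs.~(\ref{R1}) and (\ref{R2})--(\ref{R4}) solves all the field equations.

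\subsection{Exact static and accelerating black holes}\label{sec:C}

Let $s=N=0$ and $\ell=dv$. Choose $\im a=\frac12\kappa_s(x-x_0)$, with constants $\kappa_s$ and $x_0$. Then $\phi=\psi=\kappa_s/4$, so $Y$ is constant and Eq.~(\ref{R2}) holds. We take $z$ and $b$ real, so that $\im\Phi_B=0$ and $q=-k_0\kappa_s$. The remaining equations can now be solved in turn without integration. The imaginary part of Eq.~(\ref{R1}) gives $z$, Eq.~(\ref{R3}) gives $b$, and the real part of Eq.~(\ref{R1}) gives $\re a$:
\begin{equation}\label{sol}
z=\frac{\beta}{x-x_0}\,,\qquad b=\frac{2\gamma-1}{2(x-x_0)}\,,\qquad
a=\frac{\gamma\,U(x)}{2(x-x_0)}+\frac{i\kappa_s}{2}(x-x_0)\,,\qquad y=0\,.
\end{equation}
To check this directly, note that Eq.~(\ref{comp}) gives $\Phi_B=2\beta\gamma/(x-x_0)^2$ and $\Xi_B=-i\beta\kappa_s$, which is Eq.~(\ref{R1}). The left-hand side of Eq.~(\ref{R3}) is
\begin{equation}
\frac{\beta\kappa_s}{x-x_0}\left[k_5(2\gamma-1)-\tfrac12(k_2-k_0)\right],
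\end{equation}
which vanishes by the definition of $\gamma$. The connection equation thus holds for every $U$, $\Omega$ and $d\sigma^2$, with no relation among the coefficients. Eq.~(\ref{R4}) has the constant $\cQ$ announced in Eq.~(\ref{main}).

It remains to choose a metric. The charged C-metric with mass $M$ and acceleration $\alpha$~\cite{GP} has the form (\ref{metric}), with $x=1/r$ and
\begin{gather}
\Omega=\frac{1}{x+\alpha\cos\theta}\,,\qquad U=(1-2Mx+\cQ x^2)(x^2-\alpha^2)-\frac\Lambda3\,,\nonumber\\
d\sigma^2=\frac{d\theta^2}{\mathcal P}+\mathcal P\sin^2\theta\,d\varphi^2\,,\qquad \mathcal P=1+2\alpha M\cos\theta+\alpha^2\cQ\cos^2\theta\,.\label{Cmetric}
\end{gather}
For $\cQ\geq0$ it solves the Einstein-Maxwell equations with field strength $\sqrt{\cQ}\,dv\wedge dx$, so it satisfies Eq.~(\ref{R4}). That identity is rational in $\cQ$, and hence it also holds for $\cQ<0$.

In summary, \emph{for $s=0$, $e_2=-d_1/2$, any $e_1$ and $\Lambda$, and any $c_1,c_2,d_1$ satisfying (\ref{generic}), the metric (\ref{Cmetric}) with $\cQ=d_*\kappa_s^2-4e_1\kappa_d^2$, the connection (\ref{ansatz}) with (\ref{sol}), and $W=-\kappa_dx\,dv$ form an exact vacuum solution. The parameters $M$, $\alpha$, $\kappa_s$ and $\kappa_d$ are independent.} For $\alpha=0$ it is the Reissner-Nordstr\"om-like black hole
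\begin{equation}\label{RN}
ds^2=\Psi\,dv^2-2\,dv\,dr-r^2\left(d\theta^2+\sin^2\theta\,d\varphi^2\right),\qquad
\Psi=1-\frac{2M}{r}+\frac{d_*\kappa_s^2-4e_1\kappa_d^2}{r^2}-\frac{\Lambda}{3}r^2\,.
\end{equation}

The space-time lies in the region $x+\alpha\cos\theta>0$. If we choose $x_0\leq-|\alpha|$, the functions (\ref{sol}) are analytic there. Torsion and nonmetricity are then analytic across every horizon covered by the coordinates $(v,x)$, away from the usual conical singularities of the C-metric. As for the solution of Ref.~\cite{BV}, this regularity refers to one Eddington-Finkelstein chart and not to the full Kruskal extension.

The spin charge cannot be removed by a gauge transformation. The pseudoscalar $\varepsilon^{\lambda\rho\mu\nu}\tilde R_{\lambda\rho\mu\nu}$ is a nonzero numerical multiple of $\Omega^{-2}\im\operatorname{tr}\Xi=-(\beta+\frac12)\kappa_s\Omega^{-2}$, and $\beta\neq-\frac12$ because $k_5\neq0$. This charge affects the metric unless $d_*=0$.

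\subsection{Massive axial mode and comparison with the original solution}\label{sec:massive}

We now allow $s\neq0$ and keep the metric (\ref{RN}), so that $\Omega=1/x$. We set $x_0=0$, leave $z$ and $b$ as in Eq.~(\ref{sol}), and take
\begin{equation}\label{solw}
y=\frac{w}{2x}\,,\qquad a=\frac{\gamma U}{2x}+\frac{(\gamma-1)w}{2\beta x}+\frac{i\kappa_sx}{2}\,,
\end{equation}
where $w$ is a real constant and $\beta\neq0$. Eq.~(\ref{comp}) gives
\begin{equation}
\phi=\psi=\frac{\kappa_s}{4}\,,\qquad \Xi_C=\frac{(1-\gamma)w}{x^2}\,,\qquad \Xi_B=\Xi_C-i\beta\kappa_s\,,\qquad \im\Phi_B=0\,,\qquad\im\Phi_C=\frac{\kappa_sw}{2}\,.
\end{equation}
The constraint (\ref{R1}) still holds. The forms $H^A$ and $H^B$ are unchanged, $DH^B=0$ as before, and $H^C=-\frac12k_2\kappa_sw\,\ell\wedge\bar m$. From Eq.~(\ref{axial}),
\begin{equation}
\cT=2i\kappa_sx\,\ell\wedge m\wedge\bar m\,,\qquad *\cT=-2\kappa_sx\,\ell\,.
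\end{equation}
The component $I=C$ of Eq.~(\ref{conn}) is satisfied. The components $I=A$ and $I=B$, with the factor $\Omega^2$ included, state that the coefficient of $\ell\wedge m\wedge\bar m$ in $DH^A$ and that of $\ell\wedge n\wedge\bar m$ in $DH^C$ obey
\begin{equation}
k_2z\im\Phi_C-y\,p_B=\frac{s\kappa_s}{4x}\,,\qquad 2k_2b\im\Phi_C-2yX=\frac{s\kappa_s}{2x}\,.
\end{equation}
These hold if $2\beta(k_2+k_5)w=s$ and $(k_2-k_0)(k_2-k_5)w=2k_5s$. Both conditions are met when
\begin{equation}\label{one}
(k_2-k_0)(k_2-k_5)=4k_0(k_2+k_5)\neq0\,,\qquad w=\frac{s}{2\beta(k_2+k_5)}\,.
\end{equation}

There are two new terms in Eq.~(\ref{Einstein}). We have $P^B=-ip_BZ_C$, $P^C=-ik_2\im\Phi_C\,\bar Z_C$ and $\tau_{\mu\nu}(Z_C,\bar Z_C)=\ell_\mu\ell_\nu$. The components $(I,J)=(B,C)$ and $(C,B)$ therefore add
\begin{equation}\label{null1}
8x^2\im\Phi_C\,(k_2\im\Xi_B+p_B)\,\ell_\mu\ell_\nu=-2s\kappa_s^2x^2\,\ell_\mu\ell_\nu\,.
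\end{equation}
To find $\Theta_{\mu\nu}$ we vary $\frac s2\cT\wedge*\cT$ under $\delta e_a=\frac12h_{ab}e^b$, with $h_{ab}$ symmetric. Then $\delta\cT=h_{ab}\,e^b\wedge De^a$. By Eq.~(\ref{frame}), the $\ell$ and $n$ components of $De^a$ are multiples of $\ell\wedge n$, and the $m$ component is $(t_1\ell+t_2n)\wedge m$ with $t_2$ real. Hence $\delta\cT\wedge*\cT$ is proportional to $t_2\,h_{ab}m^a\bar m^b(\ell\wedge n\wedge m\wedge\bar m+\cc)=0$. Since $\langle\cT,\cT\rangle=0$, only the variation of the inverse metrics remains:
\begin{equation}
s\,\Theta_{\mu\nu}=\tfrac s4\,\cT_{\mu\rho\sigma}\cT_\nu{}^{\rho\sigma}=2s\kappa_s^2x^2\,\ell_\mu\ell_\nu\,.
\end{equation}
This cancels the term (\ref{null1}). Consequently, \emph{the black hole (\ref{RN}) is an exact solution for every $s$ under the single relation in Eq.~(\ref{one})}. The surface defined by this relation contains the line (\ref{tuning}), where $w=s/d_1$.

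To compare with Ref.~\cite{BV}, introduce $t$ by $dv=-dt+dr/\Psi$, which reverses the time orientation. Then $W=\kappa_d(dt-dr/\Psi)/r$, and the torsion of the full connection has the independent components
\begin{align}
T^t{}_{tr}&=\frac{\partial_r\Psi}{2\Psi}+\frac\gamma r+\frac{(\gamma-1)wr}{\beta\Psi}+\frac{\kappa_d}{2r\Psi}\,,&
T^r{}_{tr}&=\Psi\,T^t{}_{tr}-\frac{2\gamma\Psi}{r}\,,\nonumber\\
T^\theta{}_{t\theta}=T^\varphi{}_{t\varphi}&=-\frac{\beta\Psi}{2r}+\frac{wr}{2}+\frac{\kappa_d}{2r}\,,&
T^\theta{}_{r\theta}=T^\varphi{}_{r\varphi}&=-\frac{T^\theta{}_{t\theta}}{\Psi}-\frac{1+\beta}{r}\,,\label{torsion}\\
T^\theta{}_{t\varphi}=-\sin^2\theta\,T^\varphi{}_{t\theta}&=\frac{\kappa_s\sin\theta}{r}\,,&
T^\theta{}_{r\varphi}=-\sin^2\theta\,T^\varphi{}_{r\theta}&=-\frac{\kappa_s\sin\theta}{r\Psi}\,.\nonumber
\end{align}
With the $w$ terms omitted, these expressions also describe the massless solution with $\alpha=x_0=0$ for all coefficients (\ref{generic}). For $\beta=-1$ and $\gamma=0$ they reproduce the solution of Ref.~\cite{BV}, including its values of $w$ and $\cQ$. This is an independent check of our normalisations.

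Eq.~(\ref{torsion}) also shows why the general solution was not found there. In order to avoid singularities at the horizons, Ref.~\cite{BV} imposes $T^r{}_{tr}=\Psi T^t{}_{tr}$ and $T^\theta{}_{t\theta}=-\Psi T^\theta{}_{r\theta}$ at every radius. On our family these two conditions give $\gamma=0$ and $\beta=-1$, which is the tuning (\ref{tuning}). For other coefficients they fail by terms proportional to $\Psi$, and such terms cause no singularity.

\subsection{Solutions with a NUT parameter}\label{sec:NUT}

We return to $s=y=0$ and let $N\neq0$. The charged Taub-NUT metric~\cite{GP} has the form (\ref{metric}), where $d\sigma^2$ is the unit sphere, $\ell=dv-2N\cos\theta\,d\varphi$, $0<x<\pi/|N|$ and
\begin{equation}\label{NUT}
r=N\cot Nx\,,\qquad\Omega^2=r^2+N^2\,,\qquad
U=\frac{r^2-2Mr-N^2+\cQ-\Lambda\left(\frac13r^4+2N^2r^2-N^4\right)}{(r^2+N^2)^2}\,.
\end{equation}
As before, it satisfies Eq.~(\ref{R4}) for every real constant $\cQ$. In this subsection we assume in addition
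\begin{equation}\label{genericNUT}
k_0k_2(k_2-k_0)(k_2+k_5)\neq0\,,
\end{equation}
which holds generically and, in particular, on the line (\ref{tuning}).

Because $X$ and $Y$ are real, Eq.~(\ref{R2}) now requires $X=0$ and $Y$ constant. We keep the normalisation $\psi=\kappa_s/4\neq0$, so that $\phi=k_0\kappa_s/(4k_2)$. The first line of Eq.~(\ref{comp}) and Eq.~(\ref{R4}) then give
\begin{equation}\label{aNUT}
a=\frac{\kappa_s}{4k_2}\left[\frac{k_2-k_0}{2N}+i(k_0+k_2)(x-x_0)\right],\qquad
\cQ=\frac{k_0}{k_2}\,d_*\kappa_s^2-4e_1\kappa_d^2\,.
\end{equation}

It remains to solve Eqs.~(\ref{R1}) and (\ref{R3}) for the complex functions $z$ and $b$. Suppose that $\zeta(x)$ satisfies
\begin{equation}\label{ODE}
U\zeta'=-4af\zeta+U\,\frac{a'}{a}\,(i+\zeta)\,,\qquad f=1+c\im\zeta\,,\qquad c=\frac{k_2}{k_2+k_5}\,,
\end{equation}
or equivalently $U[(i+\zeta)/a]'=-4f\zeta$. Define
\begin{equation}\label{zbNUT}
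z=\frac{\beta\kappa_s(i+\zeta)}{2af}\,,\qquad b=-\frac{f'}{2f}-\frac{2a(f-1)}{U}\,.
\end{equation}
Substitution in Eq.~(\ref{comp}) gives
\begin{equation}
\tfrac12U\Phi_B=\beta\kappa_s\left[\zeta-\frac{(f-1)(i+\zeta)}{f}\right]=\beta\kappa_s\left[\frac{i+\zeta}{f}-i\right].
\end{equation}
Hence $\Xi_B=-i\beta\kappa_s$, which is Eq.~(\ref{R1}). Using $k_2(1-c)=k_5c$, we also find $\frac12k_2U\im\Phi_B=k_0\kappa_s(f-1)/f$ and $q=-k_0\kappa_s/f$. It follows that
\begin{equation}
q'-2bq=\frac{4a(f-1)q}{U}=-2k_2\,a\im\Phi_B\,,
\end{equation}
which is Eq.~(\ref{R3}).

We now prove that Eq.~(\ref{ODE}) has a solution for which the functions (\ref{zbNUT}) are regular. Let $x_h$ be a nondegenerate black hole horizon, so $U(x_h)=0$ and $U'(x_h)<0$. Let $\mathcal I\subset(0,\pi/|N|)$ be the largest open interval around $x_h$ that contains no other zero of $U$. It covers the exterior, up to infinity or the cosmological horizon, and the interior up to the next horizon. On $\mathcal I$ we have $(x-x_h)U\leq0$, and $U_*=\sup|U|$ is finite by Eq.~(\ref{NUT}). The metric does not depend on $x_0$ or on the sign of $\kappa_s$. We choose them so that the constant $\re a$ is negative and
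\begin{equation}\label{choice}
x_0\leq-\frac{U_*}{\delta\,|\re a|}\,,\qquad \delta=\frac{1}{1+2|c|}\,.
\end{equation}

For local existence we use the Briot-Bouquet theorem~\cite{IKSY}. It states that if $\mathbf F(\xi,\mathbf u)$ is analytic near the origin, $\mathbf F(0,0)=0$, and no eigenvalue of $\partial_{\mathbf u}\mathbf F(0,0)$ is a positive integer, then $\xi\,d\mathbf u/d\xi=\mathbf F(\xi,\mathbf u)$ has a unique analytic solution with $\mathbf u(0)=0$. Eq.~(\ref{ODE}) has this form, with $\xi=x-x_h$ and $\mathbf u=(\re\zeta,\im\zeta)$. The eigenvalues are $-4a(x_h)/U'(x_h)$ and its complex conjugate, and they have negative real part. So there is an analytic solution near $x_h$ with $\zeta(x_h)=0$.

Continue this solution in either direction, and suppose that it first reaches $|\zeta|=\delta$ at some point of $\mathcal I$. At that point $f\geq1-|c|\delta>\frac12$ and $|a'/a|\leq1/|x_0|$, so
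\begin{equation}
\frac{d|\zeta|}{d|x-x_h|}\leq-\frac{4|\re a|\,f\delta}{|U|}+\frac{1+\delta}{|x_0|}<-\frac{2|\re a|\,\delta}{U_*}+\frac{2}{|x_0|}\leq0\,.
\end{equation}
This is impossible at a first crossing. Therefore $|\zeta|<\delta$ and $f>\frac12$, and the solution extends analytically to all of $\mathcal I$. The quotient $(f-1)/U$ is analytic at $x_h$ because $\zeta(x_h)=0$.

We conclude that, \emph{under the conditions (\ref{generic}), (\ref{e2}) and (\ref{genericNUT}), the massless model has an exact solution with the metric (\ref{NUT}) and the value (\ref{aNUT}) of $\cQ$ for all $M$, $N\neq0$, $\kappa_d$ and $\kappa_s^2>0$ that give a nondegenerate black hole horizon. Its connection is analytic on the whole exterior and across that horizon, away from the Misner string.} For the original coefficients, $\cQ=\frac13d_1\kappa_s^2-4e_1\kappa_d^2$. These solutions form a separate branch. Since $\re a\propto\kappa_s/N$, they do not tend to those of Sec.~\ref{sec:C} as $N\to0$, and we impose no fall-off condition on their torsion.

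\subsection{Obstruction to Kerr rotation}

The massless solutions above satisfy $C=H^C=0$. We finally show that, for $s=0$ and $k_0k_2\neq0$, no connection with this property can supply a nonzero multiple of the Kerr-Newman stress tensor. Here we use an arbitrary physical null coframe and assume no symmetry of the connection. The letters $\ell$ and $n$ also denote the corresponding vectors.

By Eq.~(\ref{H}), the conditions $F^C=H^C=0$ imply $\Xi^{AC}=\Phi^{AC}=0$ and the constraint (\ref{R1}). Thus
\begin{equation}
F^A=-\Xi_AZ_A-\Phi_A\bar Z_A+n\wedge u_1\,,\qquad H^A=X\,\ell\wedge n+Y\,m\wedge\bar m+n\wedge u_2\,,
\end{equation}
where $u_1,u_2$ are combinations of $m$ and $\bar m$, and $X,Y$ are given by Eq.~(\ref{XY}). Both two-forms are closed. Up to a constant factor, the energy-momentum three-form of torsion along a vector $\xi$ is
\begin{equation}
\Sigma(\xi)=\re\left(\iota_\xi F^A\wedge H^A-F^A\wedge\iota_\xi H^A\right).
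\end{equation}
Since $\Sigma(n)\propto*n$, the vector $n$ is a null eigenvector of the stress tensor. It is therefore one of the two principal null directions of the Kerr-Newman metric, which are geodesic and have nonzero twist off the equator. A null rotation about $n$ preserves $C=H^C=0$, and we use it to make $\ell$ the other principal direction.

If a two-form $n\wedge u$ is closed, evaluating its exterior derivative on $(n,m,\bar m)$ gives $u(n)\,dn(m,\bar m)=0$. Nonzero twist then implies $u(n)=0$. Applied to $\re H^A$, this gives $X=0$, so $\phi$ and $\psi$ are constant multiples of $Y$. We can then remove the $m\wedge\bar m$ term of $\re F^A$ by adding a constant multiple of $\im H^A$, and the same argument gives $\re(\Xi_A+\Phi_A)=0$. Hence $\iota_nH^A=0$, $\iota_nF^A=-i(\phi+\psi)n$ and
\begin{equation}
\iota_n\Sigma(\ell)=(\phi+\psi)\left(iY\,m\wedge\bar m-2\,n\wedge\im u_2\right).
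\end{equation}
As $\ell$ is an eigenvector with nonzero eigenvalue, this must be a nonzero multiple of $m\wedge\bar m$. So $Y\neq0$ and $\im u_2=0$. Then $Y\,m\wedge\bar m$ is closed, and the planes spanned by $\ell$ and $n$ are integrable. This is false for the Kerr-Newman metric with nonzero rotation, which proves the claim.

\section{Conclusions}\label{sec:conclusions}

We have shown that black holes with independent spin and dilation charges exist for generic values of the three kinetic coefficients of torsion in the massless model of Ref.~\cite{BV}, and not only on the line (\ref{tuning}). The coefficients enter the metric through the single constant $d_*$ of Eq.~(\ref{main}). With a massive axial mode, the two original relations are replaced by the single relation (\ref{one}), and the solution of Ref.~\cite{BV} is recovered as a special case. In the massless model the spin charge can also be combined exactly with an arbitrary acceleration, in closed form, or with an arbitrary NUT parameter, through one ordinary differential equation with a regular solution. For these two subfamilies of the Pleba\'nski-Demia\'nski geometry, the decoupling limit of Ref.~\cite{PD} is therefore unnecessary.

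We have not obtained a Kerr-like solution. The last subsection shows that a Kerr-Newman black hole sourced by torsion would require a connection outside the class used here. Nor do we claim uniqueness or stability, and quadratic models are known to have instabilities in their vector sectors in general~\cite{Stability}. It would be useful to apply the constraint $p_C=0$ to the models with shear charge~\cite{Shear}, and to find its analogue in the cubic models that were introduced to remove those instabilities~\cite{Cubic1,Cubic2}.

\end{document}
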